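\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\wh}{\widehat}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\gfr}{\mathfrak g}
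\newcommand{\hfr}{\mathfrak h}
\newcommand{\tfr}{\mathfrak t}
\newcommand{\ocal}{\mathcal O}
\newcommand{\ccal}{\mathcal C}
\newcommand{\ncal}{\mathcal N}
\newcommand{\dd}{\,\mathrm{d}}

\title{Sharp product theorems for locally random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a compact connected semisimple Lie group, or a compact $p$-adic analytic group with perfect Lie algebra, and let $2m$ be the least dimension of a non-zero coadjoint orbit. We prove that a product $S=A_1\cdots A_k$ of $k\ge3$ sets of positive measure contains a ball of radius $c\,(|A_1|\cdots|A_k|/|S|)^{1/(m(k-1))}$. In every such group this is best possible up to the constant $c$. The proof rests on a \emph{maximal mixing inequality}. For general locally random groups, we remove the dimension condition from the product theorem of Mallahi-Karai, Mohammadi and Salehi Golsefidy, lower the number of factors from four to three, and find the optimal exponents. We also show that among pro-$p$ groups the product theorem characterizes local randomness.
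\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This work is about a quantitative form of the theorem of Steinhaus and Weil. Given subsets $A_1,\dots,A_k$ of positive measure in a compact metric group, we ask how large a ball their product must contain. We first explain what this question has to do with randomness.

In the circle group, the measures of the sets say nothing about the radius. If $I$ is a sufficiently short arc, the measure of $\{x:x^n\in I\}$ does not depend on $n$, yet the $k$-fold product of this set contains only arcs of length $O(1/n)$. The obstruction is a representation of small dimension that oscillates at a fine scale. Gowers~\cite{Gow} showed that in a finite group it suffices to exclude small representations: if every non-trivial representation has dimension at least $D$, then the product of three sets whose densities multiply to more than $1/D$ is the whole group; see also \cite{BNP,NP}. The underlying multiplicity argument goes back to Sarnak and Xue~\cite{SX}.

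Mallahi-Karai, Mohammadi and Salehi Golsefidy~\cite{MMS} introduced the corresponding multi-scale notion. They call a compact metric group $L$-\emph{locally random} if the Lipschitz constant of each irreducible representation $\pi$ is $O((\dim\pi)^L)$. Assuming also a \emph{dimension condition} on the volume of balls, they proved a mixing inequality and deduced a product theorem \cite[Theorems 2.6 and 2.8]{MMS}. It says that for each $\varepsilon>0$ there is $\delta>0$ such that, if the average metric entropy of $A$ and $B$ at a small scale $\eta$ is at least $1-\delta$ times that of the group, then
\begin{equation}\label{eq:MMS}
A_\eta B_\eta B_\eta^{-1}A_\eta^{-1}\supseteq 1_{\eta^\varepsilon}.
\end{equation}
Here a subscript denotes a metric neighborhood. This is the closest predecessor of our results. Earlier, de Saxc\'e~\cite{Sax} and Benoist and de Saxc\'e~\cite{BS} had used the smoothing effect of convolution to study products of sets of large Hausdorff dimension in semisimple and perfect Lie groups. The theory of \cite{MMS} was later applied to spectral independence in \cite{GMM}, which also contains bounded generation results at small scales. To our knowledge, the optimal radius has not been determined in these works or elsewhere.

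We will show that in every $L$-locally random group, with no dimension condition, a product of $k\ge3$ sets contains a ball of radius comparable to $(|A_1|\cdots|A_k|)^{L/(k-2)}$. In this generality neither the exponent nor the number of factors can be lowered. We also find the optimal dependence of $\delta$ on $\varepsilon$ in \eqref{eq:MMS}. Our main result, Theorem~\ref{thm:analytic}, says that the standard examples of locally random groups do strictly better. For analytic groups with perfect Lie algebra one may take $L=1/m$, where $m$ is read off from the coadjoint orbits, and the exponent drops to $L/(k-1)$. For example, in $\SU(n)$ and in $\SL_n(\mathbb Z_p)$,
\[
ABC\ \text{ contains a ball of radius }\ c\,\bigl(|A||B||C|\bigr)^{\frac1{2(n-1)}},
\]
and no smaller exponent works.

The passage from $k-2$ to $k-1$ is the main point. The part of a $k$-fold convolution that comes from representations of dimension greater than $D$ has size $D^{-(k-2)/2}$ in the supremum norm, and size $D^{-(k-1)/2}$ in $L^2$. The first bound gives the wrong exponent for analytic groups. The second shows only that the product contains \emph{most} of a ball. We work with an intermediate quantity, the $L^2$ norm of the supremum over small balls. For a matrix coefficient, this is controlled by the mean square of the character on a small ball, which we can estimate from below.

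Our inequality may also be read as saying that a product set either is large or contains a large ball. It thus complements the Brunn--Minkowski inequalities of Jing, Tran and Zhang~\cite{JTZ} and Machado~\cite{Mac}, where the model sets are tubes around subgroups. Tubes are not extremal for our problem. In $\SU(2)$, a tube of measure $\alpha$ around a circle subgroup contains a ball of radius comparable to $\alpha^{1/2}$, while there are approximate subgroups of measure $\alpha$ in which every ball has radius $O(\alpha)$.

The results are stated in Section~\ref{sec:results}, and Section~\ref{sec:prelim} collects background. Section~\ref{sec:char} contains the estimate for characters of analytic groups. It is used in Section~\ref{sec:mixing} to prove the maximal mixing inequality. The product theorems are deduced in Section~\ref{sec:product}, and Section~\ref{sec:sharp} treats sharpness and the converse.

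\section{Definitions and statement of results}\label{sec:results}

Throughout, $G$ is a compact group with a compatible bi-invariant metric $d$, and $|\cdot|$ is its Haar probability measure. We write $x_\eta$ for the open ball of radius $\eta$ about $x$, $A_\eta$ for the union of these balls over $x\in A$, $\wh G$ for the unitary dual, and $d_\pi$ for $\dim\pi$. Products of Borel sets are analytic, and hence measurable.

\begin{definition}[\cite{MMS}]
For a unitary representation $\pi$, put $\Lip(\pi):=\sup_{x\ne1}\|\pi(x)-I\|_\op/d(x,1)$. The group $G$ is \emph{$L$-locally random with coefficient $C_0\ge1$} if $\Lip(\pi)\le C_0d_\pi^L$ for all $\pi\in\wh G$. It satisfies the \emph{dimension condition} $\DC(C_1,d_0)$ if $C_1^{-1}\eta^{d_0}\le|1_\eta|\le C_1\eta^{d_0}$ for $0<\eta\le1$.
\end{definition}

In \cite{MMS} it is assumed that $L\ge1$. We allow every $L>0$, since the optimal $L$ is often smaller than $1$. Our first theorem uses local randomness alone.

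\begin{theorem}[Product theorem without a dimension condition]\label{thm:general}
Let $G$ be $L$-locally random with coefficient $C_0$, and let $A,B,A_1,\dots,A_k$ be Borel sets of positive measure.
\begin{enumerate}
\item \emph{(Ball at the identity)} The set $ABB^{-1}A^{-1}$ contains $1_\eta$, where
\[
\eta=\frac1{C_0}\Bigl(\frac{|A||B|}{4|AB|}\Bigr)^L.
\]
\item \emph{(Three or more factors)} If $k\ge3$, then $S=A_1\cdots A_k$ contains a ball of radius
\[
\frac1{8C_0}\Bigl(\frac{|A_1|\cdots|A_k|}{16|S|^2}\Bigr)^{L/(k-2)}.
\]
\end{enumerate}
\end{theorem}

Let $\ncal_\eta(A)$ be the least number of $\eta$-balls with centers in $A$ that cover $A$, and let $h(A;\eta):=\log\ncal_\eta(A)$ be the metric entropy.

\begin{corollary}\label{cor:entropy}
Let $G$ be $L$-locally random with coefficient $C_0$ and satisfy $\DC(C_1,d_0)$. There is $c=c(L,C_0,C_1,d_0)>0$ such that, for $0<\delta,\eta<1$ and non-empty $A,B\subseteq G$ with $h(A;\eta)+h(B;\eta)\ge2(1-\delta)h(G;\eta)$, the set $A_\eta B_\eta B_\eta^{-1}A_\eta^{-1}$ contains the ball of radius $c\,\eta^{2Ld_0\delta}$ about $1$. In particular, \eqref{eq:MMS} holds for small $\eta$ whenever $\delta<\varepsilon/(2Ld_0)$.
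\end{corollary}

\begin{definition}\label{def:analytic}
A \emph{perfect analytic group} is a finite direct product, with the maximum metric, of groups of positive dimension of the following two kinds:
\begin{enumerate}
\item a compact connected semisimple Lie group, with a bi-invariant Riemannian metric;
\item a compact analytic group over a non-archimedean local field of any characteristic, whose Lie algebra is perfect, with a congruence metric (see \S\ref{sec:nonarch-prelim}).
\end{enumerate}
For a factor with Lie algebra $\gfr$ and for $\omega\in\gfr^*$, let $b_\omega(X,Y):=\omega([X,Y])$, and put
\[
m:=\tfrac12\min_{\omega\ne0}\rank b_\omega.
\]
For a product, $m$ is the minimum of these numbers over the factors.
\end{definition}

Since $b_\omega$ is alternating and $\gfr=[\gfr,\gfr]$, the number $m$ is a positive integer. In characteristic zero, $\rank b_\omega$ is the dimension of the coadjoint orbit of $\omega$. For $\SU(n)$, for $\SL_n(\mathbb Z_p)$, and for $\SL_n(\mathbb F_p[[t]])$ with $p\nmid n$, we have $m=n-1$. A perfect analytic group satisfies the dimension condition, with $d_0$ the sum of the dimensions of the factors.

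\begin{theorem}[Product theorem for analytic groups]\label{thm:analytic}
A perfect analytic group $G$ is $(1/m)$-locally random. Moreover, for each $k\ge3$ there is $c=c(G,k)>0$ such that, for all Borel sets $A_1,\dots,A_k$ of positive measure, $S=A_1\cdots A_k$ contains a ball of radius
\begin{equation}\label{eq:radius}
c\,\Bigl(\frac{|A_1|\cdots|A_k|}{|S|}\Bigr)^{\theta},
\end{equation}
where $\theta=\dfrac1{m(k-1)}$.
\end{theorem}

The same method applies under the abstract hypotheses of \cite{MMS}.

\begin{theorem}[Product theorem under the dimension condition]\label{thm:DC}
Let $G$ be $L$-locally random with coefficient $C_0$ and satisfy $\DC(C_1,d_0)$, and let $k\ge3$. Then every product $S=A_1\cdots A_k$ of Borel sets of positive measure contains a ball of radius \eqref{eq:radius}, with $c=c(L,C_0,C_1,d_0,k)>0$ and
\[
\theta=\max\Bigl\{\frac L{k-1},\ \frac{L-1/d_0}{k-2}\Bigr\}.
\]
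In particular, $\theta=L/(k-1)$ as soon as $k\ge Ld_0+1$.
\end{theorem}

Both theorems follow from one inequality. For a continuous function $F$, let
\[
\osc_\eta F(x):=\sup_{y\in x_\eta}|F(y)-F(x)|.
\]

\begin{theorem}[Maximal mixing inequality]\label{thm:mixing}
Let $G$, $k$ and $\theta$ be as in Theorem~\ref{thm:analytic} or as in Theorem~\ref{thm:DC}. Let $f_1,\dots,f_k\in L^2(G)$ and $F=f_1*\cdots*f_k$. Then for $1\le r\le2$ and $0<\eta\le\rho\le1$,
\[
\|\osc_\eta F\|_r\le C\Bigl(\frac\eta\rho\,\|F\|_r+\rho^{1/(2\theta)}\prod_{i=1}^k\|f_i\|_2\Bigr),
\]
where $C\ge1$ depends on the same data as $c$.
\end{theorem}

We write $\ll$, $\gg$ and $\asymp$ for inequalities up to constant factors.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $k\ge2$.
\begin{enumerate}
\item \emph{(Analytic groups)} Let $G$ be a perfect analytic group whose factors are defined in characteristic zero. For all small $\eta>0$ and all $\alpha\in[\eta^m,1]$, there are open sets $A,B$ and an element $z\in1_\eta$ such that $S=AB^{k-1}$ satisfies
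\[
|A|\asymp|S|\asymp\alpha,\qquad|B|\asymp\eta^m,\qquad B\supseteq1_{c\eta},\qquad zS\cap S=\emptyset.
\]
The constant $c>0$ and the implied constants depend only on $G$ and $k$.
\item \emph{(General groups)} For each $L>0$ there is an $L$-locally random group in which, for every $n\ge6$, there are open sets with $|A_1|\cdots|A_k|\ge\frac29n^{-(k-2)}$ whose product contains no ball of radius greater than $n^{-L}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:sharp}
\begin{enumerate}
\item In part (1), $S$ contains no ball of radius $\eta$, while $|A||B|^{k-1}/|S|\asymp\eta^{m(k-1)}$. So Theorem~\ref{thm:analytic} is sharp up to the constant in each of these groups, at every scale. Taking $\alpha=1$ shows that $\theta$ stays optimal if $|S|$ is dropped from \eqref{eq:radius}. The case $k=2$ gives $z\notin ABB^{-1}A^{-1}$. Hence Theorem~\ref{thm:general}(1) is sharp as well, and $1/m$ is the least admissible $L$.
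\item Take $k=4$ and $\alpha=1$, and put $\tau=\eta^{1/\varepsilon}$ with $0<\varepsilon<1$. For small $\eta$ we have $A_\tau B_\tau\subseteq AB^3$, so \eqref{eq:MMS} fails at scale $\tau$. On the other hand, $\ncal_\tau(A)\ncal_\tau(B)\gg\tau^{m\varepsilon-2d_0}$ and $\ncal_\tau(G)\ll\tau^{-d_0}$. Thus the threshold $\varepsilon/(2Ld_0)$ in Corollary~\ref{cor:entropy}, with $L=1/m$, cannot be increased.
\item Part (2) shows that the exponent in Theorem~\ref{thm:general}(2) is optimal. For $k=2$ it shows that there is no such theorem with two factors.
\item We do not know whether Theorem~\ref{thm:DC} is sharp when $k<Ld_0+1$, and we do not prove sharpness in positive characteristic. For three sets of the same measure $\alpha$, with no information on $|S|$, our results in characteristic zero place the optimal radius only between $\alpha^{3/(2m)}$ and $\alpha^{1/m}$.
\end{enumerate}
\end{remark}

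Our last theorem is a converse to Theorem~\ref{thm:general}(1), with no loss in the exponent.

\begin{theorem}[Characterization]\label{thm:converse}
Let $G$ be a pro-$p$ group in which every ball $1_\eta$ is a subgroup, and let $L>0$. Then $G$ is $L$-locally random if and only if there is $c>0$ such that $ABB^{-1}A^{-1}\supseteq1_{c(|A||B|)^L}$ for all Borel sets $A,B$ of positive measure.
\end{theorem}

\section{Preliminaries and notation}\label{sec:prelim}

This section has two parts, one on Fourier analysis and one on non-archimedean groups. In what follows, implied constants may depend on $G$ and $k$. In the setting of Theorem~\ref{thm:DC} they depend only on $L,C_0,C_1,d_0$ and $k$.

\subsection{Fourier analysis}
We use the conventions $(f*g)(x)=\int f(y)g(y^{-1}x)\dd y$ and $\wh f(\pi)=\int f(x)\pi(x)^*\dd x$. Then $\wh{f*g}(\pi)=\wh g(\pi)\wh f(\pi)$, and Parseval's identity reads $\|f\|_2^2=\sum_\pi d_\pi\|\wh f(\pi)\|_\HS^2$. We denote the trace norm by $\|\cdot\|_\tr$ and the character of $\pi$ by $\chi_\pi$, and we put $P_\eta:=\mathbf 1_{1_\eta}/|1_\eta|$. This is a symmetric class function.

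\begin{lem}\label{lem:sum}
Let $k\ge2$, let $f_1,\dots,f_k\in L^2(G)$, and put $F=f_1*\cdots*f_k$. Then
\[
\sum_{\pi\in\wh G}d_\pi^{k/2}\|\wh F(\pi)\|_\tr\le\prod_{i=1}^k\|f_i\|_2.
\]
In particular, the series $F(x)=\sum_\pi d_\pi\Tr(\wh F(\pi)\pi(x))$ converges absolutely and uniformly.
\end{lem}

\begin{proof}
The term indexed by $\pi$ is at most $\prod_ia_i(\pi)$, where $a_i(\pi)=d_\pi^{1/2}\|\wh f_i(\pi)\|_\HS$. The sequence $a_i$ has $\ell^2$ norm $\|f_i\|_2$. Apply the Cauchy--Schwarz inequality to $a_1$ and $a_2$, and bound each remaining $a_i(\pi)$ by $\|f_i\|_2$.
\end{proof}

Given sets $A_1,\dots,A_k$ of positive measure, we will always take $f_i=\mathbf 1_{A_i}/|A_i|$. Then $F$ is a continuous probability density that vanishes outside $S=A_1\cdots A_k$. Therefore
\begin{equation}\label{eq:density}
\|F\|_\infty\ge\|F\|_2^2\ge\frac1{|S|},\qquad\prod_i\|f_i\|_2=\bigl(|A_1|\cdots|A_k|\bigr)^{-1/2}.
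\end{equation}

\subsection{Non-archimedean analytic groups}\label{sec:nonarch-prelim}
Let $\mathbb K$ be a non-archimedean local field with ring of integers $\ocal$, uniformizer $\varpi$, and residue field of order $q$, normalized by $|\varpi|=q^{-1}$. Fix an additive character $\psi$ of $\mathbb K$ that is trivial on $\ocal$ but not on $\varpi^{-1}\ocal$.

Let $G$ be a compact $\mathbb K$-analytic group with Lie algebra $\gfr$; see \cite[Part II]{Ser}. Choose a chart $\varphi$ at $1$, with values in $\gfr$, such that $\varphi(1)=0$ and the derivative of $\varphi$ at $1$ is the identity. Choose also an $\Ad(G)$-invariant lattice $\Lambda\subset\gfr$, and let $\|\cdot\|$ be the norm with values in $q^{\mathbb Z}\cup\{0\}$ whose unit ball is $\Lambda$. By Taylor's formula and compactness, the following hold near the identity up to constant factors:
\begin{equation}\label{eq:taylor}
\begin{aligned}
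\|\varphi(xy)-\varphi(x)-\varphi(y)\|&\le\|\varphi(x)\|\,\|\varphi(y)\|,\\
\|\varphi(gxg^{-1})-\Ad(g)\varphi(x)\|&\le\|\varphi(x)\|^2\qquad(g\in G),\\
\|\Ad(x)-I-\ad\varphi(x)\|&\le\|\varphi(x)\|^2,\qquad\|\ad X\|\le\|X\|\quad(X\in\gfr).
\end{aligned}
\end{equation}
After replacing $\Lambda$ by $\varpi^s\Lambda$ for a large $s$, we may assume that $\Lambda$ lies in the image of $\varphi$, and that \eqref{eq:taylor} holds as written for $x,y\in\varphi^{-1}(\Lambda)$.

Put $N_0=G$ and $N_j=\varphi^{-1}(\varpi^j\Lambda)$ for $j\ge1$. It follows from \eqref{eq:taylor} that the $N_j$ are open normal subgroups, that $N_j$ acts trivially on $\Lambda/\varpi^j\Lambda$, and that $\varphi$ induces $G$-equivariant isomorphisms
\begin{equation}\label{eq:abelian}
N_i/N_j\simeq\varpi^i\Lambda/\varpi^j\Lambda\qquad(1\le i\le j\le2i).
\end{equation}
The \emph{congruence metric} is defined by $d(x,y)=q^{-j}$ for $x^{-1}y\in N_j\setminus N_{j+1}$. Different choices of $\varphi$ and $\Lambda$ give bi-Lipschitz equivalent metrics. The group $G$ acts on the dual lattice $\Lambda^*$, and we call $\omega\in\Lambda^*$ \emph{primitive} if $\omega\notin\varpi\Lambda^*$.

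\section{Characters of analytic groups on small balls}\label{sec:char}

For $\pi\in\wh G$ and $\eta>0$, define
\[
\Theta(\pi;\eta):=\int_GP_\eta\,|\chi_\pi|^2.
\]
When $1_\eta$ is a subgroup, this is the dimension of the commutant of $\pi(1_\eta)$. In general it measures how far $\pi$ is from being irreducible on the ball. This section is devoted to the following estimate.

\begin{proposition}\label{prop:char}
Let $G$ be a perfect analytic group. For all $\pi\in\wh G$ and $0<\eta\le1$,
\[
\Theta(\pi;\eta)\gg\bigl(1+\min\{\Lip(\pi),\eta^{-1}\}\bigr)^{2m}.
\]
\end{proposition}

Since $\Theta(\pi;\eta)\le d_\pi^2$, letting $\eta\to0$ gives $d_\pi\gg\Lip(\pi)^m$. So $G$ is $(1/m)$-locally random. Dimension bounds of this kind are not new. In the real case they follow from Weyl's formula, as in \cite{Sax}, and for $p$-adic groups see \cite{KS} and the references in \cite{Var} and \cite[\S5]{MMS}. What we need is the bound at every scale $\eta$.

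\subsection{The real case}\label{sec:real}
Let $G$ be compact, connected and semisimple. Fix a maximal torus with Lie algebra $\tfr$, and a system of positive roots. We regard weights as real linear forms on $\tfr$, extended by zero on $\tfr^\perp$. Let $V_\lambda$ be the irreducible representation with highest weight $\lambda$ of the simply connected cover $\widetilde G$.

Every $x\in G$ is conjugate to some $\exp X$ with $X\in\tfr$ and $\|X\|=d(x,1)$. Hence a unitary representation $\sigma$ whose weights have norm at most $R$ satisfies $\Lip(\sigma)\le R$. In particular, $\Lip(V_\lambda)\le\|\lambda\|$ and $\Lip(\End V_\lambda)\le2\|\lambda\|$.

Every $\omega\in\gfr^*$ is conjugate to a dominant element of $\tfr^*$. For such an element, $\rank b_\omega$ is twice the number of positive roots not orthogonal to $\omega$. Thus each non-zero dominant weight $\xi$ is non-orthogonal to at least $m$ positive roots, and equality holds for some fundamental weight. By Weyl's dimension formula,
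\begin{equation}\label{eq:weyl}
\dim V_{n\xi}\gg(1+n)^m\qquad(n\ge0).
\end{equation}

The next lemma is a known consequence of the injectivity of Berezin's symbol map; see \cite{Sim} for the latter. We include the short proof.

\begin{lem}\label{lem:berezin}
If $\mu$ and $\lambda-\mu$ are dominant weights, then $\End V_\mu$ is isomorphic to a subrepresentation of $\End V_\lambda$.
\end{lem}

\begin{proof}
Let $v\in V_\mu$ and $v'\in V_{\lambda-\mu}$ be unit highest weight vectors. Realize $V_\lambda$ as the subrepresentation of $V_\mu\otimes V_{\lambda-\mu}$ generated by $v\otimes v'$, and let $\Pi$ be the orthogonal projection onto it. The map $T\mapsto\Pi(T\otimes I)|_{V_\lambda}$ is equivariant.

Suppose $T$ is in its kernel. Testing against $gv\otimes gv'$ gives $\langle Tgv,gv\rangle=0$ for all $g\in\widetilde G$. So $T$ is orthogonal to the subrepresentation $E$ of $V_\mu\otimes V_\mu^*$ generated by $v\otimes v^*$, where $v^*=\langle\cdot,v\rangle$. The negative root vectors annihilate $v^*$ and generate $V_\mu$ from $v$. Hence $V_\mu\otimes v^*\subseteq E$. The subspace $\{w\in V_\mu^*:V_\mu\otimes w\subseteq E\}$ is invariant and non-zero, so it equals $V_\mu^*$. Therefore $T=0$.
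\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:char} in the real case]
Let $\pi$ have highest weight $\lambda$. Expand $\lambda$ in the fundamental weights, and let $a$ be the largest coefficient, attached to the fundamental weight $\xi$. Then $a\gg\|\lambda\|\ge\Lip(\pi)$. Let $n$ be the largest integer with $0\le n\le a$ and $n\|\xi\|\eta\le\frac12$. Then
\[
1+n\gg1+\min\{\Lip(\pi),\eta^{-1}\}.
\]
By Lemma~\ref{lem:berezin}, the representation $\sigma=\End V_\lambda$ of $G$ has a subrepresentation $E\simeq\End V_{n\xi}$. The operator $T=\int P_{\eta/2}(x)\sigma(x)\dd x$ is self-adjoint. On $E$ it is within $2n\|\xi\|\cdot\eta/2\le\frac12$ of the identity. The character of $\sigma$ is $|\chi_\pi|^2$, and $P_{\eta/2}*P_{\eta/2}\le\mathbf 1_{1_\eta}/|1_{\eta/2}|\ll P_\eta$. Therefore
\[
\Theta(\pi;\eta)\gg\int(P_{\eta/2}*P_{\eta/2})\,|\chi_\pi|^2=\Tr(T^2)\ge\tfrac14\dim E\gg(1+n)^{2m},
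\]
where the last step is \eqref{eq:weyl}.
\end{proof}

\subsection{The non-archimedean case}
We keep the notation of \S\ref{sec:nonarch-prelim}, with $\gfr$ perfect. The argument is modelled on the orbit method of Howe~\cite{How}. It uses only Clifford's theorem, so it works in every characteristic.

\begin{lem}\label{lem:orbit}
Let $\omega\in\Lambda^*$ be primitive and let $0\le i\le n$. The $N_i$-orbit of $\omega$ in $\Lambda^*/\varpi^n\Lambda^*$ has $\gg q^{2m(n-i)}$ elements, uniformly in $\omega$, $i$ and $n$.
\end{lem}

\begin{proof}
The primitive forms make up a compact set on which $\rank b_\omega\ge2m$. So there is an integer $e\ge0$ such that, for every primitive $\omega$, the integral matrix of $b_\omega$ in a basis of $\Lambda$ has a $2m\times2m$ minor of valuation at most $e$. At least $2m$ of its elementary divisors then have valuation at most $e$. Consequently, the image of
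\[
\Lambda_\omega:=\{X\in\Lambda:\omega\circ\ad X\in\varpi^{e+1}\Lambda^*\}
\]
in $\Lambda/\varpi\Lambda$ has index at least $q^{2m}$.

Let $\Sigma$ be the stabilizer of $\omega$ modulo $\varpi^n$, and let $e+1\le s\le n-e-1$. Take $x\in\Sigma\cap N_s$ and write $\varphi(x)=\varpi^sX$. By \eqref{eq:taylor},
\[
\varpi^s\,\omega\circ\ad X\in\varpi^{\min\{n,2s\}}\Lambda^*,
\]
so $X\in\Lambda_\omega$. By \eqref{eq:abelian}, it follows that $[N_s:(\Sigma\cap N_s)N_{s+1}]\ge q^{2m}$. The size of the orbit is
\[
[N_i:\Sigma\cap N_i]=\prod_{s\ge i}[N_s:(\Sigma\cap N_s)N_{s+1}],
\]
and at least $n-i-2e-1$ of these factors are covered by the preceding bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:char} in the non-archimedean case]
Let $\pi$ act on $V$, and let $\nu\ge1$ be least with $N_\nu\subseteq\ker\pi$. Then $\Lip(\pi)\le2q^{\nu-1}\le q^\nu$. The ball $1_\eta$ equals $N_j$ for some $j\ge1$ with $q^j>\eta^{-1}$, and
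\[
\Theta(\pi;\eta)=e_j:=\dim\End_{N_j}(V).
\]
The sequence $e_j$ is non-decreasing and $e_j\ge1$. So it suffices to prove that $e_j\gg q^{2mj}$ when $\nu\ge2$ and $1\le j\le\nu$.

Put $n=\lfloor\nu/2\rfloor$ and $a=\nu-n$. By \eqref{eq:abelian}, the group $N_a/N_\nu$ is abelian, and its characters are
\[
x\mapsto\psi\bigl(\varpi^{-\nu}\omega(\varphi(x))\bigr),\qquad\omega\in\Lambda^*/\varpi^n\Lambda^*.
\]
By Clifford's theorem, $V=\bigoplus_{\omega\in\Omega}V_\omega$, where $\Omega$ is a single $G$-orbit and the $V_\omega\ne0$ are the eigenspaces of $N_a$. The elements of $\Omega$ are primitive, because $\pi$ is non-trivial on $N_{\nu-1}\subseteq N_a$. For $0\le i\le n$, by an \emph{$i$-block} we mean a congruence class of $\Omega$ modulo $\varpi^i$. Each $i$-block is stable under $N_i$. Lemma~\ref{lem:orbit} shows that there are $\gg q^{2mi}$ such blocks, and that each has $\gg q^{2m(n-i)}$ elements.

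Suppose first that $j\le n$. For each $j$-block, the sum of the corresponding spaces $V_\omega$ is $N_j$-invariant. The projections onto these sums are linearly independent, so $e_j\gg q^{2mj}$.

Now suppose that $n<j\le\nu$, and put $i=\nu-j$. Then $j\ge a$ and $0\le i\le n$. The character by which $N_j$ acts on $V_\omega$ depends only on $\omega$ modulo $\varpi^i$. So $N_j$ acts by scalars on the sum of the $V_\omega$ over any $i$-block. Hence
\[
e_j\ge\sum_{i\text{-blocks }\mathcal B}(\#\mathcal B)^2\gg q^{2mi}q^{4m(n-i)}=q^{2m(2n-\nu+j)}\ge q^{2m(j-1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:char} for products]
An irreducible representation of a finite product has the form $\pi=\bigotimes_i\pi_i$. For the maximum metric we have $\Theta(\pi;\eta)=\prod_i\Theta(\pi_i;\eta)$ and $\Lip(\pi)\le\sum_i\Lip(\pi_i)$. Use the estimate for a factor with the largest $\Lip(\pi_i)$, and the bound $\Theta(\pi_i;\eta)\gg1$ for the others.
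\end{proof}

\section{A maximal mixing inequality}\label{sec:mixing}

We now prove Theorem~\ref{thm:mixing}. Throughout this section $G$ satisfies the dimension condition, so $|1_{2\rho}|\ll|1_{\rho/2}|$ for $0<\rho\le1$. For a continuous function $\phi$, put $M_\rho\phi(x):=\sup_{y\in x_\rho}|\phi(y)|$. Both $M_\rho\phi$ and $\osc_\rho\phi$ are lower semicontinuous, and hence measurable. For $\pi\in\wh G$, define
\[
\kappa(\pi;\rho):=\sup_{\|v\|=\|w\|=1}\bigl\|M_\rho\langle\pi(\cdot)v,w\rangle\bigr\|_2.
\]

The following lemma links this quantity to characters. It is a group-theoretic analogue of Sogge's localized supremum estimate for eigenfunctions \cite{Sog}.

\begin{lem}[Local maxima of matrix coefficients]\label{lem:max}
For $\pi\in\wh G$ and $0<\rho\le1$,
\[
\kappa(\pi;\rho)^2\ll\min\Bigl\{1,\frac{d_\pi}{\Theta(\pi;\rho)}\Bigr\}.
\]
\end{lem}

\begin{proof}
Let $\phi=\langle\pi(\cdot)v,w\rangle$ with $v,w$ unit vectors, and write $\Theta=\Theta(\pi;\rho)$. The first bound holds because $|\phi|\le1$. Since $P_\rho\overline{\chi_\pi}$ is a class function, the operator $\int P_\rho(u)\overline{\chi_\pi(u)}\pi(u)\dd u$ is scalar by Schur's lemma. Its trace is $\Theta$. This gives the local reproducing formula
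\[
\phi(y)=\frac{d_\pi}\Theta\int P_\rho(u)\overline{\chi_\pi(u)}\phi(yu)\dd u.
\]
By the Cauchy--Schwarz inequality, for $y\in x_\rho$ we get
\[
|\phi(y)|^2\le\frac{d_\pi^2}\Theta\int P_\rho(u)|\phi(yu)|^2\dd u\le\frac{d_\pi^2}{\Theta\,|1_\rho|}\int_{x_{2\rho}}|\phi|^2.
\]
Take the supremum over $y$ and integrate in $x$. Since $\|\phi\|_2^2=1/d_\pi$, we obtain
\[
\|M_\rho\phi\|_2^2\le\frac{d_\pi}\Theta\cdot\frac{|1_{2\rho}|}{|1_\rho|}\ll\frac{d_\pi}\Theta.\qedhere
\]
\end{proof}

To separate low from high frequencies we use a smoothing operator of high order, as is customary in approximation theory.

\begin{proposition}\label{prop:osc}
Let $n\ge1$ be an integer and let $F=f_1*\cdots*f_k$. For $1\le r\le2$ and $0<\eta\le\rho\le1$,
\[
\|\osc_\eta F\|_r\ll_n\frac\eta\rho\|F\|_r+\Bigl(\sup_{\pi\in\wh G}E(\pi)\Bigr)\prod_i\|f_i\|_2,
\]
where $E(\pi):=\min\{1,\rho\Lip(\pi)\}^n\,\kappa(\pi;\rho)\,d_\pi^{1-k/2}$.
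\end{proposition}

\begin{proof}
Let $Q(x)=Z^{-1}\max\{0,\rho-d(x,1)\}$, where $Z$ is chosen so that $\int Q=1$. Then $Z\ge\frac\rho2|1_{\rho/2}|\gg\rho|1_{2\rho}|$. Put $Tg=g*Q$, and write
\[
F=Tg+R,\qquad g=\sum_{i=0}^{n-1}(I-T)^iF,\qquad R=(I-T)^nF.
\]
Young's inequality gives $\|g\|_r\le2^n\|F\|_r$.

The function $Q$ is $Z^{-1}$-Lipschitz and vanishes outside $1_\rho$. So for $y\in x_\eta$ and $u\in G$,
\[
|Q(u^{-1}y)-Q(u^{-1}x)|\ll\frac\eta\rho P_{2\rho}(u^{-1}x).
\]
It follows that $\osc_\eta(Tg)\ll(\eta/\rho)\,|g|*P_{2\rho}$, and hence $\|\osc_\eta(Tg)\|_r\ll_n(\eta/\rho)\|F\|_r$.

Since $Q$ is a class function, $\wh Q(\pi)=c_\pi I$, and $|1-c_\pi|\le2\min\{1,\rho\Lip(\pi)\}$. Therefore
\[
R(x)=\sum_\pi d_\pi(1-c_\pi)^n\Tr(\wh F(\pi)\pi(x)).
\]
By the singular value decomposition, $\Tr(\wh F(\pi)\pi(\cdot))$ is a combination of matrix coefficients of unit vectors, with non-negative coefficients whose sum is $\|\wh F(\pi)\|_\tr$. The operator $M_\rho$ is sublinear, so Lemma~\ref{lem:sum} gives
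\[
\|M_\rho R\|_2\le\sum_\pi d_\pi|1-c_\pi|^n\kappa(\pi;\rho)\|\wh F(\pi)\|_\tr\le2^n\Bigl(\sup_\pi E(\pi)\Bigr)\prod_i\|f_i\|_2.
\]
Finally, $\|\osc_\eta R\|_r\le2\|M_\rho R\|_2$. Adding the two estimates proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
By Proposition~\ref{prop:osc}, it is enough to show that $E(\pi)^2\ll\rho^{1/\theta}$ for a suitable fixed $n$. We may assume that $\pi$ is non-trivial, since otherwise $E(\pi)=0$.

\emph{Analytic groups.} Take $n$ with $2n\ge m(k-1)$, and put $u=\min\{\Lip(\pi),\rho^{-1}\}$. Proposition~\ref{prop:char} gives $d_\pi^2\ge\Theta(\pi;\rho)\gg u^{2m}$. Using Lemma~\ref{lem:max}, together with $k\ge3$ and $u\rho\le1$, we find
\[
E(\pi)^2\ll\frac{(u\rho)^{2n}}{\Theta(\pi;\rho)\,d_\pi^{k-3}}\ll\frac{(u\rho)^{m(k-1)}}{u^{2m}u^{m(k-3)}}=\rho^{m(k-1)}.
\]

\emph{The setting of Theorem~\ref{thm:DC}.} Take $n$ with $2n\ge(k-1)/L$, and put $t=\rho\,d_\pi^L$. Then $\rho\Lip(\pi)\le C_0t$. On the ball about $1$ of radius $\min\{\rho,1/(2\Lip(\pi))\}$ we have $|\chi_\pi|\ge d_\pi/2$. So the dimension condition gives $\Theta(\pi;\rho)\gg d_\pi^2\max\{1,t\}^{-d_0}$, and Lemma~\ref{lem:max} gives
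\[
E(\pi)^2\ll\min\{1,t\}^{2n}\,\min\Bigl\{1,\frac{\max\{1,t\}^{d_0}}{d_\pi}\Bigr\}\,d_\pi^{2-k}.
\]
If $t\le1$, the right side is at most $t^{(k-1)/L}d_\pi^{1-k}=\rho^{(k-1)/L}\le\rho^{1/\theta}$. If $t>1$, then for every $s\in[0,1]$ it is at most
\[
(t^{d_0}/d_\pi)^s\,d_\pi^{2-k}=t^{\,sd_0-(s+k-2)/L}\,\rho^{(s+k-2)/L}.
\]
Choose $s=1$ if $Ld_0\le k-1$, and $s=(k-2)/(Ld_0-1)$ otherwise. In both cases the exponent of $t$ is non-positive and $(s+k-2)/L=1/\theta$.
\end{proof}

\section{Product results}\label{sec:product}

Here we prove the three product theorems. In each proof, $F$ is the convolution of the normalized indicator functions of the given sets, as in \eqref{eq:density}.

\subsection{Groups with a dimension condition}

\begin{proof}[Proof of Theorems~\ref{thm:analytic} and~\ref{thm:DC}]
The local randomness asserted in Theorem~\ref{thm:analytic} was noted after Proposition~\ref{prop:char}. Put $\gamma=|A_1|\cdots|A_k|/|S|\le1$. By \eqref{eq:density}, we have $\prod_i\|f_i\|_2\le\gamma^{-1/2}\|F\|_2$. With $C$ as in Theorem~\ref{thm:mixing}, let
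\[
\rho=\Bigl(\frac\gamma{16C^2}\Bigr)^\theta,\qquad\eta=\frac\rho{4C}.
\]
That theorem gives $\|\osc_\eta F\|_2\le\frac12\|F\|_2$. So there is a point $x$ with $\osc_\eta F(x)<F(x)$. Then $F$ is positive throughout $x_\eta$, and hence $x_\eta\subseteq S$.
\end{proof}

\begin{remark}
The case $r=1$ of Theorem~\ref{thm:mixing} shows that most products can serve as the center. Choose $a_i\in A_i$ independently and uniformly, so that $x=a_1\cdots a_k$ has density $F$. If $x_\eta\not\subseteq S$, then $F(x)\le\osc_\eta F(x)$. So this event has probability at most $\|\osc_\eta F\|_1$. Consequently, for each $\varepsilon>0$ there is $c_\varepsilon>0$ such that, with probability at least $1-\varepsilon$, the ball of radius $c_\varepsilon(|A_1|\cdots|A_k|)^\theta$ about $x$ lies in $S$.
\end{remark}

\subsection{The general case}
We split frequencies according to dimension, as in \cite[\S6]{MMS}. The errors are now measured against the norm of $F$ itself, and part (1) becomes a version of Bogolyubov's argument. For part (2) we need Bernstein's inequality \cite[Chapter~11]{Boa}: a finite sum $u(s)=\sum_ja_je^{i\vartheta_js}$ with real frequencies $|\vartheta_j|\le\vartheta$ satisfies $\sup_{\mathbb R}|u'|\le\vartheta\sup_{\mathbb R}|u|$.

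\begin{proof}[Proof of Theorem~\ref{thm:general}]
(1) Put $D=4|AB|/(|A||B|)$, so that $C_0D^L\eta=1$. By Parseval's identity and \eqref{eq:density},
\[
\sum_{d_\pi>D}d_\pi\|\wh F(\pi)\|_\HS^2\le\frac{\|f_1\|_2^2\|f_2\|_2^2}D=\frac1{4|AB|}\le\frac14\|F\|_2^2.
\]
Let $x\in1_\eta$ and $F_x(y)=F(x^{-1}y)$. Then $\wh{F_x}(\pi)=\wh F(\pi)\pi(x)^*$. We bound $\|\pi(x)-I\|_\op$ by $C_0D^Ld(x,1)<1$ when $d_\pi\le D$, and by $2$ otherwise. This gives
\[
\|F_x-F\|_2^2\le\bigl(C_0D^Ld(x,1)\bigr)^2\|F\|_2^2+\|F\|_2^2<2\|F\|_2^2.
\]
So $F_x$ and $F$ are not orthogonal, and $xAB$ meets $AB$. That is, $x\in ABB^{-1}A^{-1}$.

(2) Define $D$ by $D^{k-2}=16|S|^2/(|A_1|\cdots|A_k|)$. Write $F=F_1+F_2$, where $F_1$ is the part of the Fourier series with $d_\pi\le D$. This part is a finite sum. Indeed, for $\tau=1/(2C_0D^L)$ each such $\pi$ satisfies $\|\wh P_\tau(\pi)-I\|_\op\le\frac12$, and by Parseval's identity only finitely many $\pi$ can do so.

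Let $F$ attain its maximum $M$ at $x$. By Lemma~\ref{lem:sum} and \eqref{eq:density},
\[
\|F_2\|_\infty\le D^{1-k/2}\prod_i\|f_i\|_2=\frac1{4|S|}\le\frac M4,\qquad\text{and so}\qquad\|F_1\|_\infty\le\frac{5M}4.
\]
Let $d(y,1)<1/(8C_0D^L)$. For $d_\pi\le D$, the eigenvalues of $\pi(y)$ have the form $e^{i\vartheta}$ with $|\vartheta|\le\frac14$. Diagonalizing these matrices gives a finite exponential sum $u$, with frequencies in $[-\frac14,\frac14]$, such that $u(j)=F_1(xy^j)$ for all $j\in\mathbb Z$. Every real number is within $\frac12$ of an integer. So Bernstein's inequality gives $\sup|u|\le\frac54M+\frac18\sup|u|$, that is, $\sup|u|\le\frac{10}7M$. Applying it once more, we get $|u(1)-u(0)|\le\frac5{14}M$. Therefore
\[
F(xy)\ge M-\tfrac5{14}M-2\|F_2\|_\infty>0.
\]
Thus $S$ contains the ball of radius $1/(8C_0D^L)$ about $x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
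A maximal $\eta$-separated subset of $A$ has at least $\ncal_\eta(A)$ points. The balls of radius $\eta/2$ about these points are disjoint and lie in $A_\eta$. The same holds for $B$. Since $\ncal_\eta(G)\ge1/|1_\eta|$, we get
\[
|A_\eta||B_\eta|\ge|1_{\eta/2}|^2\,|1_\eta|^{-2(1-\delta)}\gg\eta^{2d_0\delta}.
\]
Now apply Theorem~\ref{thm:general}(1) to $A_\eta$ and $B_\eta$.
\end{proof}

\section{Sharpness and a converse}\label{sec:sharp}

It remains to prove Theorems~\ref{thm:sharp} and~\ref{thm:converse}. The main examples are built from Bohr-type sets by the following packing argument.

\begin{lem}\label{lem:packing}
Let $\Delta$ be a continuous left-invariant pseudometric on $G$, and put $W(t)=\{g:\Delta(g,1)<t\}$. Let $U$ be a non-empty open set, and let $z\in G$ satisfy
\begin{equation}\label{eq:displace}
1\le\Delta(zg,g)\le2\qquad\text{for all }g\in U.
\end{equation}
Then there is a finite set $\ccal$ with $\#\ccal\ge|U|/|W(4)|$ such that the sets $gW(\frac12)$, $g\in\ccal$, are disjoint, and their union $Y$ satisfies $zY\cap Y=\emptyset$.
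\end{lem}

\begin{proof}
Let $\ccal$ be a maximal subset of $U$ whose points are at $\Delta$-distance at least $4$ from one another. It is finite by compactness, and $U\subseteq\ccal W(4)$. Disjointness is clear. If $zY$ met $Y$, there would be $g,g'\in\ccal$ with $\Delta(zg,g')<1$. For $g=g'$ this contradicts the lower bound in \eqref{eq:displace}. For $g\ne g'$ it contradicts $\Delta(zg,g')\ge4-2$.
\end{proof}

We also need a simple fact about a continuous unitary character $\chi$ of a compact group $H$. For $0<t\le1$,
\begin{equation}\label{eq:bohr}
\{h\in H:|\chi(h)-1|<t\}\ \text{ has Haar probability at least }1/\lceil7/t\rceil\text{ in }H.
\end{equation}
To see this, cover the circle by $\lceil7/t\rceil$ arcs of length less than $t$. Then translate the largest of their preimages so that it contains the identity.

When $H$ is an open subgroup of $G$, we define $\Delta_{H,\chi}(g,g')$ to be $|\chi(g^{-1}g')-1|$ if $g^{-1}g'\in H$, and to be $4$ otherwise. This is a continuous left-invariant pseudometric with $W(4)=H$.

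\begin{proposition}\label{prop:pseudo}
Let $G$ be a group of one of the two kinds in Definition~\ref{def:analytic}, in characteristic zero. For every small $\eta>0$ there are $\Delta$, $U$ and $z\in1_\eta$ as in Lemma~\ref{lem:packing} such that $|U|\gg1$, $|W(4)|\ll\eta^m$, and, for $0<t\le1$,
\[
|W(t)|\gg_t\eta^m\qquad\text{and}\qquad W(t)\supseteq1_{c_t\eta},
\]
where $c_t>0$ does not depend on $\eta$.
\end{proposition}

\begin{proof}[Proof in the real case]
We use the notation of \S\ref{sec:real}. Let $\lambda$ be a positive multiple of a fundamental weight, chosen so that $V_\lambda$ is a representation of $G$ and exactly $m$ positive roots are non-orthogonal to $\lambda$. Let $v\in V_\lambda$ be a unit highest weight vector, and put $\phi(g)=\langle gv,v\rangle$. Then
\begin{equation}\label{eq:phi}
\phi(\exp X)=1+i\lambda(X)+O(\|X\|^2)\qquad(X\in\gfr).
\end{equation}
Fix $X_0\in\tfr$ with $\lambda(X_0)=\frac38$. Put $n=\lceil2\|X_0\|/\eta\rceil\asymp\eta^{-1}$ and $z=\exp(X_0/n)\in1_\eta$, and define
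\[
\Delta(g,g')=4\bigl\|(gv)^{\otimes n}-(g'v)^{\otimes n}\bigr\|,\qquad\text{so that}\qquad\Delta(g,1)^2=32\bigl(1-\operatorname{Re}\phi(g)^n\bigr).
\]

By \eqref{eq:phi}, as $n\to\infty$ the function $g\mapsto\Delta(zg,g)$ converges uniformly to $4|e^{i\lambda(\Ad(g^{-1})X_0)}-1|$. At $g=1$ the limit equals $8\sin\frac3{16}\in(1,2)$. So \eqref{eq:displace} holds on a fixed neighborhood $U$ of $1$ once $\eta$ is small. We also have $\Delta(g,1)\le4n\|\lambda\|\,d(g,1)$, which gives $W(t)\supseteq1_{c_t\eta}$.

The function $\phi^n$ is a matrix coefficient of $V_{n\lambda}$, and $|\phi^n|>\frac12$ on $W(4)$. By Schur orthogonality and \eqref{eq:weyl}, we get $|W(4)|\le4/\dim V_{n\lambda}\ll n^{-m}$.

For the lower bound, let $H$ be the stabilizer of the line $\mathbb Cv$. Its Lie algebra $\hfr$ contains $\tfr$ and has codimension $2m$, and $\phi|_H$ is a character. By \eqref{eq:bohr}, the set $H'=\{h\in H:|\phi(h)^n-1|<t/8\}$ has Haar probability $\gg t$ in $H$. On $H'$ we have $\Delta(h,1)<t/2$. For $X\in\hfr^\perp$ we have $\lambda(X)=0$, so \eqref{eq:phi} gives $\Delta(\exp X,1)\ll\sqrt n\,\|X\|$. Hence, for a small constant $c>0$,
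\[
W(t)\supseteq\{\exp X:X\in\hfr^\perp,\ \|X\|<ct/\sqrt n\}\,H'.
\]
The map $X\mapsto(\exp X)H$ is a local diffeomorphism at $0$ from $\hfr^\perp$ to $G/H$. Integrating over the fibers of $G\to G/H$ gives $|W(t)|\gg t\,(t/\sqrt n)^{2m}\gg_t\eta^m$.
\end{proof}

\begin{proof}[Proof in the $p$-adic case]
The statement is invariant under bi-Lipschitz changes of metric. So we may assume that $\varphi=\log$, and that the group law on $\Lambda$ is given by the Baker--Campbell--Hausdorff series. The term of degree $j$ in this series is a combination of iterated brackets whose coefficients have $p$-adic valuation at least $-(j-1)/(p-1)$; see \cite[Chapter~II, \S8]{Bou}.

Fix a primitive $\omega$ with $\rank b_\omega=2m$. The radical $\mathfrak r$ of $b_\omega$ is a subalgebra of codimension $2m$. Let $n$ be least with $q^{1-2n}<\eta$, so that $q^{-2n}\asymp\eta$, and put
\[
\hfr=(\mathfrak r\cap\Lambda)+\varpi^n\Lambda.
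\]
This is a Lie subring of index $q^{2mn}$ in $\Lambda$, and $\omega([\hfr,\hfr])\subseteq\varpi^{2n}\ocal$. Here $[\hfr,\hfr]$ denotes the $\ocal$-span of the brackets. The bound on the coefficients gives
\[
\log(\exp X\exp Y)-X-Y\in p^2[\hfr,\hfr]\qquad(X,Y\in p^2\hfr).
\]
Therefore $H=\exp(p^2\hfr)$ is an open subgroup of $N_1$, and $\chi(\exp X)=\psi(\varpi^{-2n}\omega(X))$ is a character of $H$. Counting in the successive quotients $N_s/N_{s+1}$ by means of \eqref{eq:abelian}, we find $[N_1:H]=[\varpi\Lambda:p^2\hfr]$. Hence $|H|\asymp q^{-2mn}\asymp\eta^m$.

For small $\eta$ we have $N_{2n-1}\subseteq H$. The character $\chi$ is trivial on $N_{2n}$ but not on $N_{2n-1}$. So there is $z\in N_{2n-1}\subseteq1_\eta$ with $|\chi(z)-1|\ge1$. Take $\Delta=\Delta_{H,\chi}$ and $U=N_1$. Since $N_1$ centralizes $N_{2n-1}/N_{2n}$, we have $\Delta(zg,g)=|\chi(z)-1|\in[1,2]$ for $g\in U$. Finally, $W(4)=H$, $W(t)\supseteq N_{2n}$, and $|W(t)|\gg_t|H|$ by \eqref{eq:bohr}.
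\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) Examples can be pulled back from a factor at which $m$ is attained, so we may assume that $G$ has only one factor. Apply Proposition~\ref{prop:pseudo} and Lemma~\ref{lem:packing}. Since $\#\ccal\gg\eta^{-m}$, we can choose a non-empty subset $\ccal'\subseteq\ccal$ with $\#\ccal'\asymp\alpha\eta^{-m}$. Let $B=W(\frac1{2k})$ and $A=\ccal'B$. Then $|B|\asymp\eta^m$, $B\supseteq1_{c\eta}$, and $|A|=\#\ccal'\,|B|\asymp\alpha$. By left invariance and the triangle inequality, $B^k\subseteq W(\frac12)$. Hence
\[
A\subseteq S\subseteq\ccal'W(\tfrac12)\subseteq Y.
\]
It follows that $|S|\asymp\alpha$ and $zS\cap S=\emptyset$.

(2) The sets we use are variants of Kedlaya's product-free sets \cite{Ked}. Let $G=\prod_{n\ge6}\Alt(n)$, and put $d(x,y)=n^{-L}$, where $n$ is the first coordinate in which $x$ and $y$ differ. Let $\pi\in\wh G$ be non-trivial, and let $n$ be the last coordinate on which it is non-trivial. Then $d_\pi\ge n-1$ and $\Lip(\pi)\le2n^L$. So $G$ is $L$-locally random with coefficient $2^{L+1}$.

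Now fix $n\ge6$, and write $x^{(n)}$ for the $n$-th coordinate of $x$. Let $J=\{1,\dots,\lfloor n/2\rfloor\}$, and define
\[
A_1=\{x:x^{(n)}(1)\in J\},\qquad A_k=\{x:(x^{(n)})^{-1}(1)\notin J\},
\]
and $A_i=\{x:x^{(n)}(1)=1\}$ for $1<i<k$. Then $|A_1|\cdots|A_k|\ge\frac29n^{-(k-2)}$. For $x\in A_1\cdots A_k$, the permutation $x^{(n)}$ sends some point outside $J$ into $J$, so $x^{(n)}\ne1$. But every ball of radius greater than $n^{-L}$ contains an element whose $n$-th coordinate is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
One direction is Theorem~\ref{thm:general}(1). For the other, let $\pi\in\wh G$ and $x\in G$ satisfy $\pi(x)\ne I$. The normal subgroup generated by $\pi(x)$ in the finite $p$-group $\pi(G)$ meets the center non-trivially, and the center consists of scalars. So the normal subgroup of $G$ generated by $x$ contains an element $z$ with $\pi(z)=\zeta I$ and $\zeta\ne1$. Replacing $z$ by a power, we may assume that $|\zeta-1|\ge1$. Since balls about $1$ are normal subgroups, $d(z,1)\le d(x,1)$.

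Finite $p$-groups are monomial, so $\pi$ is induced from a character $\chi$ of an open subgroup $H$ of index $d_\pi$. Since $\pi(z)=\zeta I$, we have $g^{-1}zg\in H$ and $\chi(g^{-1}zg)=\zeta$ for all $g\in G$. Thus Lemma~\ref{lem:packing} applies with $\Delta=\Delta_{H,\chi}$ and $U=G$, and it gives $\#\ccal\ge d_\pi$.

Put $B=W(\frac14)$ and $A=\ccal B$. By \eqref{eq:bohr}, we have $|B|\ge1/(28d_\pi)$, and so $|A|\ge1/28$. Since $AB\subseteq Y$, the element $z$ does not lie in $ABB^{-1}A^{-1}$. The hypothesis now gives
\[
d(x,1)\ge d(z,1)\ge c\,(784\,d_\pi)^{-L}.
\]
As $\|\pi(x)-I\|_\op\le2$, we conclude that $\Lip(\pi)\le2c^{-1}784^L\,d_\pi^L$.
\end{proof}

\end{document}
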